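\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{2D Schr\"{o}dinger Equation with Singular Potentials in Non-Commutative Complex Space to All Orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the singular even-power and inverse-power potentials in non-commutative complex space without truncating the Hamiltonian in $\theta$. For a repulsive core stronger than $r^{-2}$ we prove that every bound level has an asymptotic expansion to all orders in $\theta$, and we give the first two coefficients. The Zeeman-like splitting obeys exact laws at every $\theta>0$: spin up lies above spin down for $m=0,1$, and two of the four states with $|m|=1$ are degenerate. A third crosses these two at a finite $\theta$. For the borderline potential $ar^{2}+br^{-2}$ the expansion in integer powers breaks down. For non-integer $\nu=\sqrt{m^{2}+b}$, an exact quantization condition gives each level as a convergent series in $\theta$, $\theta^{\nu}$ and $\theta\log\theta$, with the coefficient of $\theta^{\nu}$ in closed form.

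\medskip
PACS numbers: 11.10.Nx, 03.65.Ge, 02.30.Hq
\end{abstract}

\section{Introduction}

Quantum mechanics on the non-commutative plane deforms the Heisenberg algebra by one commutator,
\begin{equation}
[\hat x,\hat y]=i\theta,\qquad \hat x=x-\tfrac{\theta}{2}p_y,\quad \hat y=y+\tfrac{\theta}{2}p_x,\qquad\theta>0. \tag{1}
\end{equation}
The complex coordinate $\hat z=\hat x+i\hat y$ does not commute with its adjoint, so the squared radius has several orderings:
\begin{equation}
\hat\rho_\sigma=\hat x^2+\hat y^2-\sigma\theta=r^2+\tfrac{\theta^2}{4}p^2-\theta(L_z+\sigma). \tag{2}
\end{equation}
Here $\hat\rho_{-1}=\hat z\hat z^\dagger$, $\hat\rho_{+1}=\hat z^\dagger\hat z$, and $\sigma=0$ is the symmetric ordering. Zaim and Bahache [1] read $\sigma=\pm1$ as twice a spin projection, and we keep that language. They considered the singular even-power and inverse-power potentials
\begin{align}
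V_{\rm e}&=ar^{2}+br^{-2}+cr^{-4}+dr^{-6}, \tag{3}\\
V_{\rm i}&=ar^{-1}+br^{-2}+cr^{-3}+dr^{-4}, \tag{4}
\end{align}
and found a Zeeman-like shift proportional to $\theta(m+\sigma)$. Their calculation, like the related ones in [2,3], truncates the Hamiltonian at first order in $\theta$. The discarded terms are more singular than those kept, and no error estimate is given. The wave functions used also require a constraint among the couplings.

Less is known without truncation. Gamboa et al.\ [4] obtained the tridiagonal matrix of a central Hamiltonian and expanded at large $\theta$. They argued that the commutative limit is abrupt for non-polynomial potentials. Circular wells were solved in [5,6], and the kinetic matrix is the discrete Laguerre operator [7]. The closest work is that of Nieto, Pisani and Falomir [8]. They treated $ar^2+br^{-2}$ with $\sigma=0$, exactly in $\theta$ but to first order in $b$, and found $\log\theta$ terms. This puts in doubt any expansion in $\theta$ for a singular potential.

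We obtain three results for the untruncated Hamiltonian, none of which assumes a small coupling.
\begin{enumerate}
\item If the core is repulsive and stronger than $r^{-2}$, the expansion in $\theta$ holds to all orders for every bound state, eqs.\ (19)--(21).
\item The spin splitting obeys exact ordering and degeneracy laws at all $\theta$, eqs.\ (24)--(25), and there is a level crossing that no first-order formula shows.
\item The condition in item 1 is sharp. For $ar^2+br^{-2}$ we determine the non-analytic behaviour for every $b>0$, every level and all three orderings, eqs.\ (36)--(39).
\end{enumerate}

Section 2 contains the exact radial equation and the expansion for a general central potential. Section 3 treats the spin splitting and the potentials (3) and (4). Section 4 concludes.

\section{Central potential in non-commutative space}

We use units $\hbar=2M=1$ and regard $V$ as a function of $s=r^2$, so that $V'=dV/ds$. Throughout, $V$ is a finite sum of real powers of $s$, singular at $s=0$, with a limit $V_\infty\in(-\infty,+\infty]$ at infinity. The Hamiltonian is
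\begin{equation}
H=p^2+V(\hat\rho_\sigma),\qquad \sigma\in\{-1,0,1\}. \tag{5}
\end{equation}
Fix $L_z=m$ and put $\alpha=|m|$ and $j=m+\sigma$. As a basis we take the normalized oscillator functions proportional to $(-1)^kr^\alpha e^{-r^2/\theta}L_k^\alpha(2r^2/\theta)e^{im\varphi}$, $k\ge0$. They diagonalize $r^2+\theta^2p^2/4$ and $\hat\rho_\sigma$, with respective eigenvalues
\begin{equation}
s_k=\theta(2k+\alpha+1),\qquad \rho_k=s_k-\theta j=2\theta(k+\kappa),\qquad \kappa=\tfrac12(\alpha+1-j). \tag{6}
\end{equation}
The Laguerre recurrence gives the matrix of $r^2$, and hence that of $p^2$. As in [4,5], one finds
\begin{equation}
(Hu)_k=\theta^{-2}\left(2s_ku_k-w_ku_{k+1}-w_{k-1}u_{k-1}\right)+V(\rho_k)u_k, \tag{7}
\end{equation}
where
\begin{equation}
w_k=2\theta\sqrt{(k+1)(k+\alpha+1)}=w(s_k+\theta),\qquad w(s)=\sqrt{s^2-\theta^2m^2}. \tag{8}
\end{equation}

For $\sigma=1$ and $m\geq0$, and only then, $\kappa=0$ and $V(\rho_0)$ is infinite. Finite potential energy then requires $u_0=0$. We impose this condition and use (7) for $k\ge1$.

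Since $\sum1/w_k=\infty$, Carleman's criterion [9] shows that (7) is essentially self-adjoint on finite sequences. Because $p^2\ge0$ and $V(\rho_k)\to V_\infty$, its spectrum below $V_\infty$ is discrete. The eigenvalues are simple. We denote them by $\hat E_0<\hat E_1<\dots$, or by $\hat E_{n,m,\sigma}$ in full, and set $\hat E_n=V_\infty$ if the $n$th one does not exist.

\subsection{The commutative limit}

Assume here that $\liminf_{s\to0}sV(s)>0$. With $D=d/ds$, the commutative radial Hamiltonian is the Friedrichs operator
\begin{equation}
h=P+V,\qquad P=-4DsD+\frac{m^2}{s}, \tag{9}
\end{equation}
on $L^2((0,\infty),ds)$. Let $E_n$ be its eigenvalues below $V_\infty$, which are simple, with the same convention as above. We first show that $H$ has no additional low levels as $\theta\to0$.

For real $u$, summation by parts gives
\begin{equation}
\langle u,p^2u\rangle=\theta^{-2}\sum_k w_k(u_{k+1}-u_k)^2+\sum_kU_ku_k^2, \tag{10}
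\end{equation}
where $U_k=\theta^{-2}(2s_k-w_k-w_{k-1})$. From $s-w(s)\ge\theta^2m^2/2s$ and the convexity of $1/s$ we get $U_k\ge m^2/s_k$.

Suppose that $\hat E_n\le\lambda<\lambda'<E_n$ along a sequence $\theta\to0$. Let $u$ be a unit vector in the span of the first $n+1$ eigenvectors. Let $\phi$ be the piecewise linear function with $\phi(s_k)=u_k/\sqrt{2\theta}$. Then $2\theta\sum\phi(s_k)^2=1$ and
\begin{equation}
4\sum_kw_k\int_{s_k}^{s_{k+1}}\phi'^2ds+2\theta\sum_k\Big[\frac{m^2}{s_k}+V(\rho_k)-\lambda'\Big]\phi(s_k)^2\le\lambda-\lambda'. \tag{11}
\end{equation}
For small $\theta$ the bracket is non-negative outside a fixed compact interval $I_0\subset(0,\infty)$, and it is bounded on $I_0$. Hence $\phi$ is bounded in $H^1(I)$ for each compact interval $I\subset(0,\infty)$.

Along a subsequence, the interpolants of the $n+1$ eigenvectors converge uniformly and weakly in $H^1$ on each such $I$. In (11) we discard the terms outside $I\supset I_0$, pass to the limit, and then enlarge $I$. Every combination $\phi$ of the limits with a unit coefficient vector satisfies $\int\phi^2ds\le1$ and
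\[
\int_0^\infty\Big[4s\phi'^2+\Big(\frac{m^2}{s}+V-\lambda'\Big)\phi^2\Big]ds\le\lambda-\lambda'<0 .
\]
In particular $\phi\ne0$, so the limits span $n+1$ dimensions. Also $\int\phi^2ds/s<\infty$. Cutting $\phi$ off at $s\sim\epsilon$ and $s\sim1/\epsilon$ therefore costs vanishing energy as $\epsilon\to0$, and $\phi$ lies in the form domain of $h$. The min-max principle gives $E_n<\lambda'$, a contradiction. Thus
\begin{equation}
\liminf_{\theta\to0}\hat E_n\ge E_n\qquad\text{for all }n. \tag{12}
\end{equation}

This identifies the levels. Suppose that $E_n<V_\infty$ and that, for each $l\le n$, some eigenvalue of $H$ tends to $E_l$. Then (12) forces $\hat E_l\to E_l$ for $l\le n$, while $\liminf\hat E_{n+1}>E_n$. So any eigenvalue tending to $E_n$ equals $\hat E_n$ for small $\theta$.

\subsection{The energy levels to all orders}

Assume now that $sV(s)\to+\infty$ as $s\to0$, and fix $E_n<V_\infty$. Let $\mathcal S$ be the space of smooth functions on $(0,\infty)$ with $s^qD^lu\in L^2$ for all $q\in\mathbb Z$ and $l\ge0$. By Sobolev's inequality all these functions $s^qD^lu$ are also bounded.

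\paragraph{Decay at the origin.} We show by Agmon's method [10] that if $u$ is in the domain of $h$ and $(h-E_n)u=f\in\mathcal S$, then $u\in\mathcal S$. Let $\omega$ equal $s^q$ on $[\epsilon,1/\epsilon]$ and be continued by constants outside. Then $\omega\le1+s^q$, and
\begin{equation}
\int\omega^2uf\,ds=\int\Big[4s\,\big((\omega u)'\big)^2+\Big(\frac{m^2}{s}+V-E_n-\frac{4s\omega'^2}{\omega^2}\Big)(\omega u)^2\Big]ds. \tag{13}
\end{equation}
We have $4s\omega'^2/\omega^2\le4q^2/s$. Since $sV\to\infty$ at the origin and $E_n<V_\infty$, the coefficient of $(\omega u)^2$ exceeds a positive constant outside a compact interval independent of $\epsilon$. So (13) bounds $\|\omega u\|$ and $\|\sqrt s(\omega u)'\|$ uniformly in $\epsilon$. Hence $s^qu$ and $s^qu'$ lie in $L^2$ for every $q$, and the differential equation gives the higher derivatives.

It follows that the normalized eigenfunction $\psi_0$ of $E_n$ lies in $\mathcal S$. It also follows that the reduced resolvent $R$, equal to $(h-E_n)^{-1}$ on $\psi_0^\perp$ and to zero on $\psi_0$, preserves $\mathcal S$.

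\paragraph{Expansion of the operator.} By (8), eq.\ (7) is the restriction to the points $s_k$ of the difference operator
\begin{equation}
\begin{split}
(T_\theta u)(s)={}&\frac{2su(s)-w(s+\theta)u(s+2\theta)-w(s-\theta)u(s-2\theta)}{\theta^2}\\
&+V(s-\theta j)u(s).
\end{split} \tag{14}
\end{equation}
The first line is even in $\theta$. Taylor expansion gives $T_\theta\sim\sum\theta^lh_l$, with differential operators $h_l$ that preserve $\mathcal S$. The first three are
\begin{equation}
\begin{gathered}
h_0=h,\qquad h_1=-jV',\qquad h_2=Q+\tfrac12j^2V'',\\
Q=-\tfrac43D^2sD^2+2m^2Ds^{-1}D+\big(m^2+\tfrac14m^4\big)s^{-3}.
\end{gathered} \tag{15}
\end{equation}

For $u\in\mathcal S$ let $[u]$ be the sequence $\sqrt{2\theta}\,u(s_k)$ on the allowed sites. Then $\|[u]\|\to\|u\|$, and we claim that for every $N$
\begin{equation}
\Big\|H[u]-\sum_{l=0}^N\theta^l[h_lu]\Big\|=O(\theta^{N+1}). \tag{16}
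\end{equation}
Consider first a site $s=s_k\ge4(\alpha+2)\theta$. As the parameter in (14) runs from $0$ to $\theta$, all arguments stay in $[s/2,2s]$ and $w\ge s/2$. The Taylor remainder is bounded by $\theta^{N+1}$ times powers of $s$ and derivatives of $u$ on $[s/2,2s]$. It is therefore at most $C\theta^{N+1}/(1+s)$, and $2\theta\sum(1+s_k)^{-2}$ is bounded. The remaining sites are bounded in number. There the matrix elements grow at most as a power of $1/\theta$, while $u$ and $h_lu$ vanish faster than any power of $\theta$. This proves (16).

\paragraph{Expansion of the level.} For $l\ge1$ define
\begin{equation}
E^{(l)}=\sum_{i=1}^l\langle\psi_0,h_i\psi_{l-i}\rangle,\qquad
\psi_l=R\sum_{i=1}^l\big(E^{(i)}-h_i\big)\psi_{l-i}\in\mathcal S. \tag{17}
\end{equation}
Put $v=\sum_{l=0}^N\theta^l[\psi_l]$ and $\mathcal E=E_n+\sum_{l=1}^N\theta^lE^{(l)}$. By (16) and (17), $\|(H-\mathcal E)v\|=O(\theta^{N+1})$, while $\|v\|\to1$. The spectral theorem gives an eigenvalue of $H$ within $O(\theta^{N+1})$ of $\mathcal E$. The same construction applies to the lower levels, so by section 2.1 this eigenvalue is $\hat E_n$.

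\paragraph{The first two coefficients.} Write $\langle\cdot\rangle$ for the expectation in $\psi_0$. Commutators of $h$ with differential operators preserving $\mathcal S$ have zero expectation. We apply this to $[D,h]=-4D^2-m^2s^{-2}+V'$, and to $[h,G]$ with
\[
G=-\tfrac13sD^3-\tfrac12D^2+\tfrac14m^2\big(s^{-1}D-\tfrac12s^{-2}\big).
\]
Leibniz' rule gives
\begin{equation}
[P,G]=Q,\qquad [V,G]=-\tfrac18(V'P+PV')-\tfrac16sV'''. \tag{18}
\end{equation}
Hence $\langle Q\rangle=\frac14\langle V'(E_n-V)\rangle+\frac16\langle sV'''\rangle$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $sV(s)\to+\infty$ as $s\to0$, and let $E_n<V_\infty$. For every $N$, as $\theta\to0$,}
\begin{equation}
\hat E_{n,m,\sigma}=E_n+\theta\,(m+\sigma)\,g+\sum_{l=2}^N\theta^lE^{(l)}+O(\theta^{N+1}), \tag{19}
\end{equation}
\emph{with $E^{(l)}$ given by (17). In particular,}
\begin{align}
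g&=-\langle V'\rangle=4\int_0^\infty\psi_0'^2\,ds-m^2\langle r^{-4}\rangle, \tag{20}\\
E^{(2)}&=\tfrac14\langle V'(E_n-V)\rangle+\tfrac16\langle sV'''\rangle+j^2\Big(\tfrac12\langle V''\rangle-\langle V'RV'\rangle\Big). \tag{21}
\end{align}

The operator (14) depends only on $m^2$, $\theta^2$ and $\theta j$. So at fixed $m^2$, the coefficient $E^{(l)}$ is a polynomial in $j$ of degree at most $l$, with the parity of $l$. The number $g$ acts as a magnetic moment. Hardy's inequality $4\int\psi_0'^2ds>\int\psi_0^2s^{-2}ds$ shows that $g>0$ for $|m|\le1$, whatever the couplings and the level.

\section{The singular potentials in non-commutative complex space}

In complex space the Hamiltonian is the diagonal $2\times2$ matrix whose entries $H_\pm$ are (5) with $\sigma=\pm1$. From now on we take $a>0$ in (3) and $a<0$ in (4).

Each sector then has infinitely many levels. For (3) this holds because $V_\infty=\infty$. For (4), take $u_k=\chi(k/L)$ with $\chi$ smooth and supported in $(1,2)$. By (10) and $U_k=O(1/k)$, the kinetic energy per unit norm is $O(1/L)$. The potential energy is negative and of order $L^{-1/2}$. Large values $L=4^i$ thus give infinitely many uncoupled vectors of negative energy. The same scaling applies to $h$.

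\paragraph{The sectors $m=0,1$.} We label the sites of both $H_+$ and $H_-$ by $\ell=k+\kappa=1,2,\dots$. In both, the potential is then $V(2\theta\ell)$, so it cancels in the difference:
\begin{equation}
H_+-H_-=\frac4\theta(1-J). \tag{22}
\end{equation}
Here $J$ is symmetric and tridiagonal, with zero diagonal and
\begin{equation}
J_{\ell,\ell+1}=\tfrac12\Big[\sqrt{(\ell+1)(\ell+m+1)}-\sqrt{\ell(\ell+m)}\Big]. \tag{23}
\end{equation}
The quantity $J_{\ell,\ell+1}^{-2}$ equals $4$ for $m=0$, and $2+2\sqrt{1-(\ell+1)^{-2}}$ for $m=1$. Both are at least $4-\ell^{-2}$. For $m=1$ this reduces, after squaring, to $(\ell+1)^2\le4\ell^2(2\ell+1)$. Therefore
\[
0<J_{\ell,\ell+1}\le\frac{\ell}{\sqrt{4\ell^2-1}}.
\]

We now use a comparison familiar from the theory of chain sequences [11]. The numbers on the right form the matrix $J_L$ of multiplication by $x$ on $L^2(-1,1)$ in the Legendre basis. So $|\langle u,Ju\rangle|\le\langle|u|,J_L|u|\rangle<\|u\|^2$ for $u\ne0$. Every expectation of (22) thus lies strictly between $0$ and $8/\theta$. The min-max principle, applied on the span of the first $n+1$ eigenvectors of either operator, carries these strict bounds over to the levels.

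\paragraph{The sector $m=-1$.} The pairs $(m,\sigma)=(1,-1)$ and $(-1,1)$ both have $\alpha=1$ and $j=0$. Their matrices (7) are therefore identical.

For $m=-1$, using the labels $k$, the difference $H_+-H_-$ is diagonal with entries $V(2\theta(k+1))-V(2\theta(k+2))$. Let $d>0$ and let $r_*$ be the largest radius at which $V$ is stationary. Beyond $r_*$ the potential increases, so all entries are negative when $2\theta\ge r_*^2$. Then $\hat E_{n,-1,+}<\hat E_{n,-1,-}$. For small $\theta$ the opposite inequality holds, by (19) and $g>0$.

The levels are continuous in $\theta$. Indeed, changing $\theta$ rescales the positive unbounded terms of (7) and changes the rest continuously in norm. The two levels must therefore meet.

\medskip\noindent\textbf{Result 2.} \emph{For both potentials, all real $b,c,d$, all $n$ and all $\theta>0$,}
\begin{gather}
0<\hat E_{n,m,+}-\hat E_{n,m,-}<\frac8\theta\qquad(m=0,1), \tag{24}\\
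\hat E_{n,1,-}=\hat E_{n,-1,+}. \tag{25}
\end{gather}
\emph{If $d>0$, then for each $n$ there is a $\theta_n\in(0,r_*^2/2)$ at which $\hat E_{n,-1,-}$ also equals the common value (25).}

\medskip
Non-commutativity therefore never removes the degeneracy of a $|m|=1$ multiplet completely. At small $\theta$ the pattern is that of the Paschen--Back effect, which is governed by $m+2s_z$.

\subsection{The singular even-power potential}

\paragraph{Strong core.} Result 1 applies if $d>0$, or if $d=0$ and $c>0$. It gives
\[
g=-a+b\langle r^{-4}\rangle+2c\langle r^{-6}\rangle+3d\langle r^{-8}\rangle .
\]
For comparison with [1], take $d>0$ and $\mu=c/(2\sqrt d)$. Substitution in (9) shows that the known elementary function [12]
\begin{equation}
\psi_0\propto s^{(1+\mu)/2}\exp\Big(-\frac{\sqrt a\,s}{2}-\frac{\sqrt d}{2s}\Big),\qquad E_0=\sqrt a\,(4+2\mu), \tag{26}
\end{equation}
is the ground state precisely when $b+m^2=(1+\mu)^2-2\sqrt{ad}$. In general this constraint is lost when $\theta$ is absorbed into $c$ and $d$, as is done in [1]. Using $\int_0^\infty s^{v-1}e^{-As-B/s}ds=2(B/A)^{v/2}K_v(2\sqrt{AB})$, we find the correct coefficient for this state:
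\begin{equation}
g=-a+\frac{b\,(a/d)^{1/2}K_\mu+2c\,(a/d)^{3/4}K_{\mu-1}+3aK_{\mu-2}}{K_{\mu+2}}, \tag{27}
\end{equation}
where all Bessel functions have argument $2(ad)^{1/4}$.

Let $d\to0$ along the constraint, with $\mu>0$ fixed. Then $g\to a(1+\mu-m^2)/[\mu(1+\mu)]$, which takes both signs when $|m|\ge2$. Together with the crossing above, this shows that $m=0,1$ are the only sectors with a universal spin ordering.

\paragraph{Inverse-square core.} Now let $c=d=0$ and $b>0$. Then Result 1 does not apply. The commutative levels are
\begin{equation}
E_n=2\sqrt a\,(2n+1+\nu),\qquad\nu=\sqrt{m^2+b}. \tag{28}
\end{equation}
Put $u_k=\sqrt{k!/(k+\alpha)!}\,(k+\kappa)F_k$. The equation $Hu=Eu$ becomes
\begin{equation}
\begin{split}
&(k+1)(k+\kappa+1)F_{k+1}+(k+\alpha)(k+\kappa-1)F_{k-1}\\
&\qquad=\Big[\Big(2k+\alpha+1+a\theta^2(k+\kappa)-\frac{\theta E}{2}\Big)(k+\kappa)+\frac b4\Big]F_k
\end{split} \tag{29}
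\end{equation}
for $k\ge0$, with $F_{-1}=0$. If $\kappa=0$, the equation at $k=0$ just defines $F_0=4F_1/b$. We normalize $F_0=1$, and define $\tau_0>0$ by $2\sinh(\tau_0/2)=\sqrt a\,\theta$. The generating function $Y(\tau)=\sum_kF_ke^{-(k+\kappa)\tau}$ satisfies
\begin{equation}
\Big(4\sinh^2\frac\tau2-a\theta^2\Big)Y''+\Big[(\alpha+1-\kappa)(1-e^{-\tau})+\kappa(e^\tau-1)-\frac{\theta E}2\Big]Y'-\frac b4Y=0. \tag{30}
\end{equation}

In the variable $e^{-\tau}$ this is an equation of Heun type, with singular points $0$, $e^{-\tau_0}$, $e^{\tau_0}$ and $\infty$. The power series with coefficients $F_k$ therefore has radius of convergence either $e^{-\tau_0}<1$ or at least $e^{\tau_0}>1$. Hence \emph{$E$ is an eigenvalue if and only if $Y$ is holomorphic at $\tau=\tau_0$}.

We solve this connection problem by matching Floquet solutions, a standard device when two singular points merge [13]. Assume first that $\nu\notin\mathbb Z$. Below, $E$ is near $E_n$, $\theta$ is small, and both may be complex. Branches are fixed on the positive real axis.

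\paragraph{Outer region.} On the circle $|\tau|=1$, eq.\ (30) is regular and depends holomorphically on $(\theta,E)$. So does its monodromy matrix. At $\theta=0$ the circle encloses a single singular point, with exponents $(-\alpha\pm\nu)/2$. The monodromy eigenvalues are then distinct. Hence there are solutions
\begin{equation}
f_\pm=\tau^{\lambda_\pm}\sum_{l\in\mathbb Z}c_l^\pm\tau^l,\qquad c_0^\pm=1,\qquad\lambda_\pm\big|_{\theta=0}=\frac{-\alpha\pm\nu}{2}, \tag{31}
\end{equation}
with $f_\pm$ and $\lambda_\pm$ holomorphic in $(\theta,E)$. The normalization is possible because at $\theta=0$ these are the Frobenius solutions.

Write $Y=A_+f_++A_-f_-$. The coefficient of $F_{k+1}$ in (29) never vanishes, so $Y$ and $A_\pm$ are holomorphic in $(\theta,E)$. At $\theta=0$ the equation is hypergeometric, and
\[
Y=e^{-\kappa\tau}(1-e^{-\tau})^{\lambda_-}\,{}_2F_1(\kappa+\lambda_-,\alpha+1+\lambda_-;\kappa+1;e^{-\tau}).
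\]
Gauss' connection formula [14] gives
\begin{equation}
A_\mp\big|_{\theta=0}=\frac{\Gamma(\kappa+1)\,\Gamma(\pm\nu)}{\Gamma\big(1+\frac{\alpha\pm\nu}2\big)\,\Gamma\big(\frac{1-j\pm\nu}2\big)}. \tag{32}
\end{equation}

\paragraph{Inner region.} Put $\tau=\tau_0\xi$. For $|\xi|\le3$ the rescaled equation is holomorphic in $(\theta,E)$ and is singular only at $\xi=\pm1$. At $\theta=0$ it reads
\begin{equation}
(\xi^2-1)Y_{\xi\xi}+[(\alpha+1)\xi-\varepsilon]Y_\xi-\frac b4Y=0,\qquad\varepsilon=\frac{E}{2\sqrt a}. \tag{33}
\end{equation}
Its solutions behave as $\xi^{(-\alpha\pm\nu)/2}$ at infinity. As before, on $|\xi|=2$ we obtain Floquet solutions $\tilde f_\pm=(\xi/2)^{\tilde\lambda_\pm}\sum\tilde c^\pm_l\xi^l$ with $\tilde c_0^\pm=1$. They are holomorphic in $(\theta,E)$, and $\tilde\lambda_\pm=\lambda_\pm$ at $\theta=0$.

The exponents of (33) at $\xi=1$ are $0$ and $1-\gamma$, where $\gamma=(\alpha+1-\varepsilon)/2$. At $E=E_n$ we have $\gamma=(\alpha-\nu)/2-n\notin\mathbb Z$. So for nearby $(\theta,E)$ there is a unique solution that is holomorphic at $\xi=1$ and equals $1$ there. We write it as $B_+\tilde f_++B_-\tilde f_-$, with $B_\pm$ holomorphic in $(\theta,E)$. At $\theta=0$ it is ${}_2F_1\big(\frac{\alpha-\nu}2,\frac{\alpha+\nu}2;\gamma;\frac{1-\xi}2\big)$, and the connection formula at infinity [14] gives
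\begin{equation}
B_\pm\big|_{\theta=0}=\frac{\Gamma(\gamma)\,\Gamma(\pm\nu)}{\Gamma\big(\frac{\alpha\pm\nu}2\big)\,\Gamma\big(\frac{1\pm\nu-\varepsilon}2\big)}. \tag{34}
\end{equation}

\paragraph{Matching.} For small $\theta>0$ there is no singular point between the two circles, so the monodromy eigenvalues agree. The exponents are close to $(-\alpha\pm\nu)/2$ and $\nu\notin\mathbb Z$, which forces $\tilde\lambda_\pm=\lambda_\pm$. Rescaling does not change the constant term of a Laurent series. Hence, exactly,
\begin{equation}
f_\pm=(2\tau_0)^{\lambda_\pm}\tilde f_\pm. \tag{35}
\end{equation}
Requiring $Y$ to be proportional to the inner solution gives the exact quantization condition
\begin{equation}
A_-B_+=(2\tau_0)^{\lambda_+-\lambda_-}A_+B_-. \tag{36}
\end{equation}

Write $\lambda_+-\lambda_-=\nu+\theta\eta$, with $\eta(\theta,E)$ holomorphic. The power in (36) is then $Xe^{Z\eta}(2\tau_0/\theta)^{\nu+\theta\eta}$, where $X=\theta^\nu$ and $Z=\theta\log\theta$. Treat $\theta,X,Z$ as independent variables. At $\theta=0$ we have $A_-\ne0$, and (34) gives
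\[
\frac{B_+}{B_-}=-\frac{E-E_n}{4\sqrt a}\;\frac{n!\,\Gamma(\nu)\,\Gamma\big(\frac{\alpha-\nu}2\big)}{(\nu+1)_n\,\Gamma\big(\frac{\alpha+\nu}2\big)}+O\big((E-E_n)^2\big).
\]
By the implicit function theorem, (36) has a solution $E(\theta,X,Z)$ holomorphic at the origin. It is independent of $Z$ when $X=0$, and its $X$-derivative at the origin follows from the last formula and (32). The construction works for every $n$, so by section 2.1 this solution is $\hat E_n$.

\medskip\noindent\textbf{Result 3.} \emph{Let $V=ar^2+br^{-2}$ with $a,b>0$ and $\nu\notin\mathbb Z$, and let $\sigma\in\{-1,0,1\}$. For small $\theta$, the level $\hat E_{n,m,\sigma}$ is a convergent power series in $\theta$, $\theta^\nu$ and $\theta\log\theta$. Moreover,}
\begin{equation}
\hat E_{n,m,\sigma}=E^{\rm reg}(\theta)+C(\nu)\,\theta^\nu+O\big(\theta^{2\nu}+\theta^{\nu+1}|\log\theta|\big), \tag{37}
\end{equation}
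\emph{where $E^{\rm reg}$ is holomorphic at $0$, $E^{\rm reg}(0)=E_n$, and}
\begin{equation}
\begin{gathered}
C(\nu)=-2\,(2\sqrt a)^{\nu+1}\,\frac{(\nu+1)_n}{n!}\,\frac{\Gamma(-\nu)}{\Gamma(\nu)^2}\,\frac{\Pi(\nu)}{\Pi(-\nu)}\ne0,\\
\Pi(\nu)=\Gamma\Big(\frac{\alpha+\nu}2\Big)\,\Gamma\Big(1+\frac{\alpha+\nu}2\Big)\,\Gamma\Big(\frac{1-j+\nu}2\Big).
\end{gathered} \tag{38}
\end{equation}

For $m=0$ and $0<b<1$, the coefficient $C$ is positive for $\sigma=1$ and exactly opposite for $\sigma=-1$, in agreement with (24). The spin splitting is then of order $\theta^{\sqrt b}$. It exceeds any linear Zeeman term as $\theta\to0$.

As a check, take $\sigma=0$, $n=0$, $m=\pm1$ and let $b\to0$. Then $C\to\mp2a$ and $\theta^\nu=\theta+\frac b2\theta\log\theta+\dots$. This gives the term $\mp ab\,\theta\log\theta$ found in [8], which is thus the first-order trace of a non-integer power. Such powers are also known for singular perturbations in commutative space [15].

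\paragraph{Integer $\nu$.} Let $b_0=N^2-m^2>0$ with $N$ a positive integer. By monotonicity in $b$ and Result 3, the levels at $b_0$ tend to (28), so their gaps tend to $4\sqrt a$. Also $0\le\hat\rho_\sigma^{-1}\le H/b_0$ for every $\theta$. Analytic perturbation theory for forms [16] therefore applies uniformly for small $\theta$. It shows that $\hat E_n$ is holomorphic in $\nu$ on a fixed small disc $|\nu-N|\le\delta$, and that it is the only eigenvalue within $\sqrt a$ of $2\sqrt a(2n+1+N)$.

The derivation of (36) does not require $b$ to be real. So (37) holds on the circle $|\nu-N|=\delta$, uniformly by compactness. At $\nu=N$ the function $C$ has at most a simple pole, coming from $\Gamma(-\nu)$. Cauchy's formula on the circle now gives, at $b=b_0$,
\begin{equation}
\hat E_{n,m,\sigma}=\mathcal P_N(\theta)+\Big(\operatorname*{Res}_{\nu=N}C\Big)\,\theta^N\log\theta+O(\theta^{N+1-2\delta}) \tag{39}
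\end{equation}
for every small $\delta>0$, where $\mathcal P_N$ is a polynomial of degree at most $N$. Eqs.\ (37) and (39) together cover all $b>0$.

\subsection{The inverse-power potential}

For (4), Result 1 applies to every bound state if $d>0$, or if $d=0$ and $c>0$. It gives
\begin{equation}
\begin{split}
\hat E_{n,m,\sigma}=E_n&+\theta(m+\sigma)\Big\langle\frac{a}{2r^3}+\frac b{r^4}+\frac{3c}{2r^5}+\frac{2d}{r^6}\Big\rangle\\
&+\theta^2E^{(2)}+O(\theta^3),
\end{split} \tag{40}
\end{equation}
with $E^{(2)}$ as in (21). The weights $(\frac12,1,\frac32,2)$ correct the weights $(1,-1,2,3)$ in eqs.\ (67)--(68) of [1].

For an explicit case, let $d>0$, $\mu=c/(2\sqrt d)>-1$ and $\beta=-a/(2+2\mu)$. Suppose that $b+m^2=(\mu+\frac12)^2-2\beta\sqrt d$. Substitution shows that the ground state is $\psi_0\propto r^{\mu+1/2}e^{-\beta r-\sqrt d/r}$, with $E_0=-\beta^2$ (cf.\ [12]). The moments in (40) are then
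\begin{equation}
\langle r^{-l}\rangle=\Big(\frac{\beta}{\sqrt d}\Big)^{l/2}\,\frac{K_{2\mu+3-l}(4\beta^{1/2}d^{1/4})}{K_{2\mu+3}(4\beta^{1/2}d^{1/4})}. \tag{41}
\end{equation}

The attractive Coulomb term contributes negatively to the expectation in (40). By (20), the sum is nevertheless positive for every state with $|m|\le1$, however weak the core and however highly excited the level.

\section{Conclusion}

For repulsive singular potentials on the non-commutative plane, the validity of an expansion in $\theta$ depends on the strength of the core. A core stronger than $r^{-2}$ keeps the particle away from the region $r^2\sim\theta$, and every bound level then has an expansion to all orders. For $ar^2+br^{-2}$ the particle reaches that region, and the levels acquire a term $C\theta^{\sqrt{m^2+b}}$, which can become logarithmic at integer exponents. At finite $\theta$ the Zeeman analogy is replaced by exact statements: a fixed spin ordering for $m=0,1$, a permanent degeneracy, and a level crossing.

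The series (19) is proved to be asymptotic for each fixed level, and we do not claim that it converges. The small-$\theta$ expansions for attractive cores, and for (4) with $c=d=0$, are not treated here, although (24) and (25) hold in those cases too.

\end{document}
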